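\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ti}{\mathrm{in}}
\newcommand{\tou}{\mathrm{out}}

\begin{document}
\title[Nonlinear stability of galaxies with $\Lambda>0$]{Nonlinear stability of spherical and rotating galaxies with a positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the gravitational Vlasov--Poisson system with a cosmological constant $\Lambda>0$, no galaxy is a local minimizer of the energy, since the energy can be lowered without bound by moving a few stars far away. We prove that a galaxy lying behind a potential barrier is nevertheless nonlinearly stable for all time, provided that its constrained second variation is positive. The perturbations have no symmetry and may be large far from the galaxy. The hypotheses hold for all isotropic spherical models with a decreasing profile and $4\Lambda R_0^3\le 3M$, where $R_0$ is the radius and $M$ is the mass. They also hold for a family of rotating models, which gives isolated non-spherical galaxies that are stable against general perturbations.
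\end{abstract}
\maketitle

\section{Introduction}

The Vlasov--Poisson system with a cosmological constant $\Lambda=3a^2$,
\begin{align}\label{VP}
\begin{cases}
\partial_tf+v\cdot\nabla_xf+(a^2x-\nabla U_f)\cdot\nabla_vf=0,\\
U_f=-|x|^{-1}*\rho_f,\qquad \rho_f=\int_{\R^3}f\,dv,
\end{cases}
\end{align}
governs collisionless self-gravitating matter in an accelerating universe. Here $x,v\in\R^3$, $f(t,x,v)\ge0$ is the phase space density, and $a>0$ unless stated otherwise. We call $v-ax$ the peculiar velocity. Write $x^\perp=(-x_2,x_1,0)$ and $L=x^\perp\cdot v$. The flow conserves the integrals of $Lf$ and of functions of $f$, as well as the energy
\[
\iint\Big(\frac{|v|^2}{2}-\frac{a^2|x|^2}{2}\Big)f\,dxdv-\frac1{8\pi}\int|\nabla U_f|^2dx .
\]
The equilibria in this paper are built from a profile $\varphi\in C(\R)\cap C^1(0,\infty)$ such that, for some $k\in(0,1]$,
\begin{align}\label{profile}
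\varphi=0\text{ on }(-\infty,0],\qquad \varphi'>0\text{ on }(0,\infty),\qquad \varphi'(s)=O(s^{k-1})\text{ as }s\to0^+ .
\end{align}
All polytropes $\varphi=s_+^{\gamma}$ with $\gamma>0$ and the King profile $(e^s-1)_+$ are included. We set $\varphi'=0$ on $(-\infty,0]$. Given a potential $U_0$ and constants $E_0,\Omega$, put
\begin{align}\label{s}
\psi_0(x)=E_0-U_0(x)+\frac{a^2|x|^2}2+\frac{\Omega^2|x^\perp|^2}2,\qquad
s(x,v)=\psi_0(x)-\frac{|v-\Omega x^\perp|^2}2 .
\end{align}
Thus $E_0-s$ is the Jacobi energy of a star. Let $B_R=\{|x|<R\}$.

\begin{definition}\label{galaxy}
A galaxy is a nonzero function $f_0=\varphi(s)\mathbf 1_{B_R}(x)$, where $U_0=U_{f_0}$ is symmetric about the $x_3$-axis and
\begin{align}\label{barrier}
\psi_0<0\ \text{ for }|x|=R,\qquad x\cdot(a^2x-\nabla U_0)>0\ \text{ for }|x|\ge R .
\end{align}
\end{definition}

A galaxy is a continuous, compactly supported steady state of \eqref{VP}. We denote its density by $\rho_0$ and its mass by $M$. Condition \eqref{barrier} says that its stars lack the energy to reach the sphere $|x|=R$, and that beyond this sphere the repulsion dominates.

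For $\Lambda=0$ the stability of galaxies has been studied since Antonov \cite{An}. Guo and Rein \cite{GR01} obtained nonlinearly stable models as minimizers of energy-Casimir functionals; see \cite{R07} for a survey and \cite{GL} for stability and instability criteria. The isotropic spherical case was settled by Lemou, M\'ehats and Rapha\"el.

\medskip
\noindent{\bf Theorem A \cite{LMR}.} {\it Let $\Lambda=0$. A continuous, compactly supported, spherical steady state which is a function of the particle energy alone, $C^1$ with negative derivative below the cut-off energy, is orbitally stable in the energy norm against bounded perturbations without symmetry.}
\medskip

Two questions lie outside this theory. The first is whether galaxies remain stable when $\Lambda>0$. Moving a mass $\epsilon$ to a distance $r$ changes the energy by about $-\epsilon a^2r^2/2$. Hence, however small $\Lambda$ is, the energy is unbounded below on every $L^1$ neighborhood of a galaxy, even among its rearrangements. Static solutions with $\Lambda\neq0$ are known in general relativity \cite{AFT}, and simulations suggest that bound structures persist as isolated islands \cite{BAWE}. The rigorous results in Newtonian cosmology that we know of concern the Cauchy problem and homogeneous backgrounds \cite{RR,R97,Lee}.

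The second question is whether an isolated non-spherical galaxy can be stable. Axisymmetric steady states were constructed in \cite{R00,Schu}, and certain models were shown in \cite{GR03} to be stable against axisymmetric perturbations. For general perturbations the variational method again fails, because a small distant mass can absorb angular momentum at almost no cost in energy.

We answer both questions affirmatively for $\Lambda>0$. Let $\mathcal V$ be the linear span of the functions
\begin{align}\label{V}
1,\quad x_1,\ x_2,\ x_3,\quad L,\quad \lambda(s),
\end{align}
where $\lambda$ runs over the Lipschitz functions that vanish on $(-\infty,0]$. These functions correspond to the mass, the center of mass, the angular momentum and the Casimirs. The constrained second variation is
\begin{align}\label{A}
\mathcal A(h)=\frac1{4\pi}\int_{\R^3}|\nabla h|^2dx-\inf_{m\in\mathcal V}\iint_{B_R\times\R^3}\varphi'(s)\,(h-m)^2\,dxdv,\qquad h\in\dot H^1(\R^3).
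\end{align}
Our main result is that positivity of $\mathcal A$ implies nonlinear stability.

\begin{theorem}\label{main}
Let $f_0$ be a galaxy with $\mathcal A(h)>0$ for all $h\ne0$, and let $K>0$. There exist $\delta_0,C>0$ with the following property. Suppose that $0\le f(0)\in C^1_c(\R^6)$ satisfies
\begin{align}\label{data}
\|f(0)\|_{L^1}+\|f(0)\|_{L^\infty}\le K,\qquad |v-ax|\le K\ \text{ on }\operatorname{supp}f(0),
\end{align}
and
\[
\delta:=\iint\frac{|f(0)-f_0|}{(1+|x|)^2}\,dxdv\le\delta_0 .
\]
Then the classical solution of \eqref{VP} is global, and there is a $C^2$ curve $X(t)$ with $X(0)=\dot X(0)=0$ such that:

{\rm (i)} for all $t\ge0$,
\[
\iint\frac{|f(t,x+X(t),v+\dot X(t))-f_0(x,v)|}{(1+|x|)^2}\,dxdv\le C\sqrt\delta\,;
\]

{\rm (ii)} the total mass that ever leaves the ball $X(t)+B_R$ is at most $C\delta$;

{\rm (iii)} there is $y\in\R^3$ such that $|X(t)-e^{at}y|+|\dot X(t)-ae^{at}y|\le C\delta$ for all $t\ge0$.
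\end{theorem}

Next we verify the hypotheses. A \emph{spherical model} of radius $R_0$ is a function $f_0=\varphi(s)\mathbf 1_{B_{R_0}}$ with $\Omega=0$ and $U_0=U_{f_0}$ radial, such that $\psi_0$ is positive and nonincreasing for $|x|<R_0$ and vanishes for $|x|=R_0$. Here we also allow $a=0$. In that case such models exist for the King profile and for the polytropes with $0<\gamma<7/2$; see \cite{R07,LMR}.

\begin{theorem}\label{spherical}
Let $\Lambda>0$. Every spherical model with $4\Lambda R_0^3\le3M$ is a galaxy with $\mathcal A(h)>0$ for all $h\neq0$. In particular, it is nonlinearly stable in the sense of Theorem \ref{main}.
\end{theorem}

\begin{theorem}\label{rotating}
Fix a spherical model for $a=0$, with profile $\varphi$ and density $\rho_*$. There is $c_*>0$ such that, whenever
\[
0<a\le c_*,\qquad |\Omega|\le c_*a^{2/3},
\]
there is a galaxy with profile $\varphi$ and angular velocity $\Omega$ for which $\mathcal A(h)>0$ for all $h\ne0$. Its density tends uniformly to $\rho_*$ as $a\to0$. If $\Omega\ne0$, it has nonzero angular momentum and its density is not spherically symmetric.
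\end{theorem}

\begin{remark}
{\rm (1)} By {\rm (i)} and {\rm (ii)}, the unweighted $L^1$ distance in {\rm (i)} is at most $C\|f(0)-f_0\|_{L^1}^{1/2}$. So Theorem \ref{main} contains orbital stability in the usual sense.

{\rm (2)} Distant matter need not be small. The maps $(x,v)\mapsto(x+e^{at}z,v+ae^{at}z)$ preserve \eqref{VP} and \eqref{data}. Hence the theorem applies simultaneously to each of finitely many widely separated galaxies in Hubble flow. They may be immersed in a medium of any fixed mass and of small density, since a medium of mass at most $K$ and density at most $\epsilon$ contributes $O(K^{1/3}\epsilon^{2/3})$ to $\delta$. Each galaxy then keeps its physical size and shape for all time.

{\rm (3)} The condition in Theorem \ref{spherical} says that the squared epicyclic frequency $M/R_0^3-4\Lambda/3$ at the edge of the galaxy is nonnegative. We do not claim that it is necessary. Also, $\delta_0$ depends on $\Lambda$, and the stability of rotating galaxies for $\Lambda=0$ is not settled here.
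\end{remark}

We now describe the proof. We split the solution into its parts inside and outside a moving ball of radius $R$, and use the energy-Casimir functional $H$ of the inner part only. Its deviation from $H(f_0)$ has the form $d_1-d_2$, where $d_1$ is a relative entropy and $d_2$ is a field energy. We bound this difference from below by a dual functional of the potential. The dual functional is obtained by a Legendre transformation and contains a projection that comes from the constraints. Its second variation approximates $\mathcal A$.

Neither $H$ nor the constraints are conserved for the inner part. Let $\mu(t)$ be the mass that has left the ball. By \eqref{barrier}, this mass has removed at least $\beta\mu$ from $H$, for a fixed $\beta>0$. The danger is that escaping stars descend an infinitely deep potential and give the released energy back to the galaxy. We show that they never return and that the total work they do on the galaxy is $o(1)(\mu+\delta)$. The constraints are violated by $O(\mu+\delta)$, which costs only $O((\mu+\delta)^2)$. Since the center of the galaxy is exponentially unstable, we move the ball by a damped feedback law, whose work is also quadratic. This gives
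\[
c\,(d_1+d_2)+\beta\mu\le C\delta+o(1)\,\mu ,
\]
so that the barrier absorbs all the errors. The argument needs pointwise control of the force, which follows from a bound on the peculiar velocities that is uniform in time and holds for large data.

Several tools come from earlier work. The dual functional with a projection, together with the splitting into inner and outer parts, is adapted from the work of Lin, Wang and Zhu \cite{LWZ} on gaseous stars. Such dualities were used earlier for plane flows in \cite{WG,Lin}. The radial part of Lemma \ref{positive} extends the Antonov-type Poincar\'e inequality of \cite{LMR} to $\Lambda>0$. Proposition \ref{uniform} combines the Layzer--Irvine identity \cite{Pe} with Schaeffer's form \cite{Sch} of Pfaffelmoser's argument \cite{Pf}. The rotating states are constructed by Lichtenstein's method, as in \cite{R00,Schu}. Localized conservation laws with a signed flux are familiar from multi-soliton theory \cite{MMT}. In comparison with Theorem A, first, our equilibria are not local minimizers of the energy. Second, they may rotate. Third, the perturbation is only required to be small near the galaxy. On the other hand, we use the velocity bound in \eqref{data}, which Theorem A does not need.

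Sections 2 and 3 treat the energy-Casimir functional and its dual. In Section 4 we prove Theorems \ref{spherical} and \ref{rotating}. Section 5 contains the uniform bounds, and Theorem \ref{main} is proved in Section 6.

\section{The energy-Casimir functional and the constraints}

Fix a galaxy $f_0$ and let $S=\max_{\bar B_R}\psi_0$. Changing $\varphi$ on $[S+2,\infty)$ does not affect $f_0$ or $\mathcal A$, so we may assume that $\varphi$ maps $[0,\infty)$ onto itself. For $y\ge0$ let
\[
Q(y)=\int_0^y\varphi^{-1}(z)\,dz,\qquad
D(s,y)=Q(y)-Q(\varphi(s))-s\,(y-\varphi(s)).
\]
By monotonicity of $\varphi^{-1}$,
\begin{align}\label{D}
D(s,y)=\Big|\int_{\varphi(s)}^y|\varphi^{-1}(z)-s|\,dz\Big|\ge0 .
\end{align}
In this section and the next, $\mathcal D=B_R\times\{|v|\le P_1\}$ is a fixed set containing the support of $f_0$, and $g$ is a measurable function with $0\le g\le K$ that vanishes outside $\mathcal D$. Constants may depend on $f_0$, $K$ and $P_1$. Define
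\begin{align*}
H(g)=\iint\Big[\Big(\frac{|v|^2}2-\frac{a^2|x|^2}2-\Omega L-E_0\Big)g+Q(g)\Big]dxdv+\frac12\int\rho_gU_g\,dx .
\end{align*}
With $h=U_g-U_0$, put
\[
d_1(g)=\iint_{\mathcal D}D(s,g)\,dxdv,\qquad d_2(g)=\frac1{8\pi}\int|\nabla h|^2dx=-\frac12\iint h\,(g-f_0)\,dxdv .
\]
Expanding the potential energy at $f_0$ and using \eqref{s}, we obtain
\begin{align}\label{H}
H(g)-H(f_0)=d_1(g)-d_2(g).
\end{align}
We use the standard inequalities
\begin{align}\label{interp}
\big\||x|^{-j}*\sigma\big\|_{L^\infty}\le C\|\sigma\|_{L^1}^{1-j/3}\|\sigma\|_{L^\infty}^{j/3},\qquad j=1,2 .
\end{align}
Together with the Hardy--Littlewood--Sobolev inequality and \eqref{D}, they give
\begin{align}\label{small}
d_1(g)\le C\|g-f_0\|_{L^1},\qquad \|h\|_{L^\infty}+\|\nabla h\|_{L^2}\le C\|g-f_0\|_{L^1}^{2/3}.
\end{align}

To each function $m$ in the list \eqref{V} we attach a functional $I_m$. For $m=1,x_j,L$ let $I_m(g)=\iint mg$. For $m=\lambda(s)$ let
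\[
I_m(g)=\iint Q_\lambda(g)\,dxdv,\qquad Q_\lambda(y)=\int_0^y\lambda(\varphi^{-1}(z))\,dz .
\]

\begin{lemma}\label{constraints}
{\rm (i)} For each $m$ in \eqref{V},
\[
\Big|\iint m\,(g-f_0)\,dxdv\Big|\le|I_m(g)-I_m(f_0)|+C_m\,d_1(g).
\]
{\rm (ii)} $\iint xf_0=\iint vf_0=0$, and $\int(v-\Omega x^\perp)f_0\,dv=0$ for every $x$.
\end{lemma}

\begin{proof}
(i) Only the case $m=\lambda(s)$ needs an argument. We have
\[
Q_\lambda(y)-Q_\lambda(\varphi(s))-\lambda(s)(y-\varphi(s))=\int_{\varphi(s)}^y\big(\lambda(\varphi^{-1}(z))-\lambda(s)\big)dz .
\]
By \eqref{D}, the absolute value of the right side is at most $\operatorname{Lip}(\lambda)D(s,y)$. Take $y=g$ and integrate over $\mathcal D$.

(ii) The last identity holds because $f_0$ is even in $v-\Omega x^\perp$. In $B_R$ we have $\rho_0=\varrho(\psi_0)$, where
\begin{align}\label{varrho}
\varrho(\psi)=\int\varphi\big(\psi-\tfrac{|v|^2}2\big)dv=\frac{4\pi}3\int_0^{\psi_+}\varphi'(s)\,\big(2(\psi-s)\big)^{3/2}ds .
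\end{align}
Since $\psi_0<0$ on $\partial B_R$, it follows that $\int\rho_0\nabla\psi_0=0$. Also $\int\rho_0\nabla U_0=0$. Hence $\int\rho_0\,(a^2x+\Omega^2(x_1,x_2,0))\,dx=0$, and so $\int x\rho_0=0$. Finally, $\iint vf_0=\Omega\int x^\perp\rho_0=0$.
\end{proof}

Note that $\varrho\in C^1(\R)$ and that $W:=\int\varphi'(s)\,dv=\varrho'(\psi_0)$ is bounded in $B_R$.

\section{The dual functional and its expansion}

Let $G(s)=\int_0^s\varphi$. Since $G(s)=\sup_{y\ge0}(sy-Q(y))$, the Legendre transform of $D$ is
\begin{align}\label{legendre}
D^*(s,z):=\sup_{y\ge0}\big[z(y-\varphi(s))-D(s,y)\big]=G(s+z)-G(s)-\varphi(s)z .
\end{align}
It need not be twice differentiable at $s=0$. The next lemma provides the second order bound that we need.

\begin{lemma}\label{expansion}
For $0<t\le1$ let $\omega_t(s)=\sup_{0<|z|\le t}2D^*(s,z)/z^2$. Then $\omega_t(s)\ge\varphi'(s)$ for $s\ne0$, and
\[
\varepsilon(t):=\sup_{x\in B_R}\int\big(\omega_t(s)-\varphi'(s)\big)dv
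\]
is finite and tends to $0$ as $t\to0$. Moreover,
\begin{align}\label{CK}
\|g-f_0\|_{L^1}^2\le Cd_1(g).
\end{align}
\end{lemma}

\begin{proof}
For $s\ne0$, $\omega_t(s)$ decreases to $\varphi'(s)$ as $t\downarrow0$, and $\omega_t(s)=0$ for $s\le-1$. Let $-1\le s\le S$ and $|z|\le1$. By \eqref{profile},
\[
|\varphi(s+z)-\varphi(s)|\le C|z|\,|s|^{k-1}.
\]
Indeed, for $|z|\le|s|/2$ we use the bound on $\varphi'$, and otherwise both values of $\varphi$ are $O(|z|^k)$. Hence $\omega_t(s)\le C|s|^{k-1}$. At fixed $x$, the measure $dv$ becomes $4\pi\sqrt{2(\psi_0-s)}\,ds$. Therefore $\varepsilon(t)\le C\int_{-1}^S(\omega_t-\varphi')\,ds$, which tends to $0$ by dominated convergence.

Now take $z=t\operatorname{sign}(g-f_0)$ in \eqref{legendre} and integrate over $\mathcal D$. This gives $t\|g-f_0\|_{L^1}\le d_1(g)+Ct^2$ for $t\le1$. The choice $t=c\|g-f_0\|_{L^1}$ with $c$ small proves \eqref{CK}.
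\end{proof}

\begin{lemma}\label{finite}
Suppose that $\mathcal A(h)>0$ for all $h\ne0$. Then there are $\kappa\in(0,\frac13)$, functions $m_1,\dots,m_n$ from the list \eqref{V}, and bounded linear functionals $c_i$ on $\dot H^1$ such that $\Pi h=\sum_ic_i(h)m_i$ satisfies
\begin{align}\label{gap}
\iint_{B_R\times\R^3}\varphi'(s)(h-\Pi h)^2\,dxdv\le\frac{1-3\kappa}{4\pi}\int|\nabla h|^2dx .
\end{align}
The same holds if $L$ is omitted from \eqref{V} in both the hypothesis and the conclusion.
\end{lemma}

\begin{proof}
Let $Y=L^2(B_R\times\R^3;\varphi'(s)\,dxdv)$, and give $\dot H^1$ the norm $(4\pi)^{-1/2}\|\nabla h\|_{L^2}$. Since $W$ is bounded, the natural map $\iota:\dot H^1\to Y$ is compact. Let $\Pi_\infty$ be the orthogonal projection onto the closure of $\mathcal V$ in $Y$. The compact operator $(I-\Pi_\infty)\iota$ attains its norm, which is therefore less than $1$. By separability, $\Pi_\infty$ is the strong limit of the projections $\Pi_n$ onto the spans of finitely many linearly independent functions from \eqref{V}. Compactness of $\iota$ gives $\Pi_n\iota\to\Pi_\infty\iota$ in norm. Take $\Pi=\Pi_n\iota$ with $n$ large.
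\end{proof}

We regard $\Pi h$ as a function on all of $\mathcal D$, so that $|\Pi h|\le C\|\nabla h\|_{L^2}$ there. Define the dual functional and the defect in the constraints by
\[
\mathcal B(h)=\frac1{8\pi}\int|\nabla h|^2dx-\iint_{\mathcal D}D^*(s,\Pi h-h)\,dxdv,\qquad
e(g)=\sum_{i=1}^n|I_{m_i}(g)-I_{m_i}(f_0)| .
\]

\begin{proposition}\label{coercive}
Suppose that $\mathcal A(h)>0$ for all $h\neq0$. There are $c,C>0$ such that, if $\|g-f_0\|_{L^1}$ is small enough, then
\[
H(g)-H(f_0)\ge c\,\big(d_1(g)+d_2(g)\big)-Ce(g)^2 .
\]
\end{proposition}

\begin{proof}
Let $h=U_g-U_0$. Since $\iint h(g-f_0)=-2d_2$, we have by \eqref{legendre}
\begin{align*}
d_1-d_2&=d_2+\iint_{\mathcal D}\big[D(s,g)-(\Pi h-h)(g-f_0)\big]+\iint\Pi h\,(g-f_0)\\
&\ge\mathcal B(h)+\iint\Pi h\,(g-f_0).
\end{align*}
By \eqref{small}, $t:=\sup_{\mathcal D}|\Pi h-h|$ is small. Lemma \ref{expansion}, the Sobolev inequality and \eqref{gap} give
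\begin{align*}
\mathcal B(h)&\ge d_2-\frac12\iint\varphi'(s)(h-\Pi h)^2-\varepsilon(t)\int_{B_R}\big(h^2+C\|\nabla h\|_{L^2}^2\big)dx\\
&\ge\big(3\kappa-C\varepsilon(t)\big)d_2\ge2\kappa d_2 .
\end{align*}
By Lemma \ref{constraints}, $|\iint\Pi h\,(g-f_0)|\le C\sqrt{d_2}\,(e+d_1)$. Hence
\[
d_1-d_2\ge\kappa d_2-C(e^2+d_1^2).
\]
Use this bound for $(1-\frac\kappa4)(d_1-d_2)$ and keep the term $\frac\kappa4(d_1-d_2)$ as it is. Since $d_1$ is small by \eqref{small}, the claim follows from \eqref{H}.
\end{proof}

\section{Positivity of $\mathcal A$ for spherical and rotating galaxies}

For a spherical model we define $\mathcal A$ by \eqref{A} with $B_{R_0}$ in place of $B_R$, and we extend $W$ by zero outside $B_{R_0}$.

\begin{lemma}\label{positive}
Let $a\ge0$, and let $f_0$ be a spherical model with $4a^2R_0^3\le M$. Then $\mathcal A(h)>0$ for all $h\ne0$, even if $L$ is omitted from \eqref{V}. If $h\neq0$ contains only spherical harmonics of degree at least $2$, then $\int|\nabla h|^2>4\pi\int Wh^2$.
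\end{lemma}

\begin{proof}
Let $\mathfrak m(r)$ be the mass in $B_r$. Since $\rho_0$ is nonincreasing and vanishes at $R_0$,
\begin{align}\label{mean}
\mathfrak m(r)/r^3>M/R_0^3\ge4a^2\qquad\text{for }0<r<R_0 .
\end{align}
Hence $q:=-\psi_0'=\mathfrak m/r^2-a^2r$ is positive on $(0,R_0]$. It satisfies
\begin{align}\label{q}
q'+\frac{2q}r=4\pi\rho_0-3a^2,\qquad q''+\frac{2q'}r-\frac{2q}{r^2}+4\pi Wq=0 .
\end{align}
We choose multipliers of the form $m=\lambda(s)+c_0+c\cdot x$. Since $s$ depends only on $|x|$ and $|v|$, both terms in \eqref{A} then split according to spherical harmonics. So it suffices to treat $h=k(r)Y_\ell$ with $k\not\equiv0$.

\emph{The case $\ell=0$.} Let $h=k(r)$. For $0<s<\psi_0(0)$ put $w=\sqrt{2(\psi_0(r)-s)}$, on the interval $(0,r_s)$ where $\psi_0>s$. In the variables $(r,s)$ we have $dxdv=16\pi^2\,d\nu_s\,ds$ with $d\nu_s=r^2w\,dr$. Let $\bar k(s)$ be the $\nu_s$-average of $k$. The function $\bar k(s)$ is in the closure of the admissible multipliers. Set
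\[
N=\tfrac13r^3w^3,\qquad\chi=rq-w^2,\qquad\Theta=4\pi\rho_0+\mathfrak m/r^3-4a^2>0 .
\]
From $ww'=-q$ and \eqref{q} we obtain $N'=-\chi r^2w$ and $\chi'=rq'+3q=r\Theta$. Since $N$ vanishes at $0$ and at $r_s$,
\[
\int_t^{r_s}\chi\,d\nu_s=-\int_0^t\chi\,d\nu_s=N(t).
\]
We now use a classical variance bound (cf.\ \cite{Ca}). By the Cauchy--Schwarz inequality and Fubini's theorem,
\begin{align*}
\int(k-\bar k)^2d\nu_s&=\frac1{|\nu_s|}\iint_{r'<r}(k(r)-k(r'))^2\,d\nu_s\,d\nu_s\\
&\le\frac1{|\nu_s|}\iint_{r'<r}(\chi(r)-\chi(r'))\int_{r'}^r\frac{k'^2}{\chi'}\,dt\;d\nu_s\,d\nu_s
=\int_0^{r_s}\frac{k'^2N}{\chi'}\,dt .
\end{align*}
Multiply by $16\pi^2\varphi'(s)$, integrate in $s$, and use \eqref{varrho}. We get
\[
\iint\varphi'(s)(h-\bar k)^2\,dxdv\le\int_0^{R_0}\frac{4\pi\rho_0}{\Theta}\,k'^2r^2dr .
\]
Therefore, by \eqref{mean},
\[
\mathcal A(h)\ge\int_0^{R_0}\frac{\mathfrak m/r^3-4a^2}{\Theta}\,k'^2r^2dr+\int_{R_0}^\infty k'^2r^2dr>0 .
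\]

For $\ell\ge1$ we normalize $Y_\ell$ in $L^2(\mathbb S^2)$. The second equation in \eqref{q} gives
\begin{align}\label{ground}
\int_0^{R_0}\Big(k'^2+\frac{2k^2}{r^2}-4\pi Wk^2\Big)r^2dr
=\int_0^{R_0}q^2\Big|\Big(\frac kq\Big)'\Big|^2r^2dr+R_0^2\,\frac{q'(R_0)}{q(R_0)}\,k(R_0)^2 .
\end{align}
The boundary term at $0$ is $O(rk^2)$. It vanishes along a sequence $r\to0$ because $\int_0^{R_0}k^2dr<\infty$.

\emph{The case $\ell=1$.} Take $m=crY_1$ with $c=k(R_0)/R_0$, and let $\tilde k=k-cr$. Then $\tilde k(R_0)=0$, and
\[
\int_0^{R_0}(r^2k'^2+2k^2)\,dr=\int_0^{R_0}(r^2\tilde k'^2+2\tilde k^2)\,dr+c^2R_0^3 .
\]
Applying \eqref{ground} to $\tilde k$, we find
\[
4\pi\mathcal A(h)\ge\int_0^{R_0}q^2\Big|\Big(\frac{\tilde k}q\Big)'\Big|^2r^2dr+c^2R_0^3+\int_{R_0}^\infty(r^2k'^2+2k^2)\,dr .
\]
The right side vanishes only if $k\equiv0$, because $\tilde k(R_0)=0\neq q(R_0)$.

\emph{The case $\ell\ge2$.} Take $m=0$. With $\sigma=a^2R_0^3/M\le\frac14$ we have
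\[
R_0\frac{q'(R_0)}{q(R_0)}=-\frac{2+\sigma}{1-\sigma}\ge-3 .
\]
On the other hand,
\[
\int_{R_0}^\infty(r^2k'^2+6k^2)\,dr=\int_{R_0}^\infty(rk'+3k)^2dr+3R_0k(R_0)^2 .
\]
Since $\ell(\ell+1)\ge6$, these two facts and \eqref{ground} give
\[
\int|\nabla h|^2-4\pi\int Wh^2\ge4\int_0^{R_0}k^2dr+\int_{R_0}^\infty(rk'+3k)^2dr>0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical}]
For $r\ge R_0$ we have $\psi_0=E_0+M/r+a^2r^2/2$. This function vanishes at $R_0$ and decreases strictly up to $r_*=(M/a^2)^{1/3}>R_0$. Choose $R>r_*$ so close to $r_*$ that $\psi_0<0$ on $(R_0,R]$. Then $f_0=\varphi(s)\mathbf 1_{B_R}$. For $r\ge R$,
\[
x\cdot(a^2x-\nabla U_0)=a^2r^2-M/r>0 .
\]
So \eqref{barrier} holds, and Lemma \ref{positive} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rotating}]
We mark the data of the given model by $*$. Thus $\psi_*=E_*-U_*$ with $E_*=-M_*/R_*$. Let $B=B_{2R_*}$, and let $Z$ be the space of axisymmetric even functions in $C(\bar B)$. For $\psi\in Z$ define
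\[
\mathcal F(\psi,a,\Omega)=\psi-\psi_*(0)-\int_B\Big(\frac1{|x-y|}-\frac1{|y|}\Big)\varrho(\psi(y))\,dy-\frac{a^2|x|^2+\Omega^2|x^\perp|^2}2 .
\]
This is a $C^1$ map into $Z$ with $\mathcal F(\psi_*,0,0)=0$. Its $\psi$-derivative at this point is the identity minus a compact operator.

Let $h$ be in the kernel of the derivative. Its spherical mean $\bar h$ satisfies
\[
\bar h(r)=-4\pi\int_0^r(t-t^2/r)\,W_*(t)\bar h(t)\,dt ,
\]
so $\bar h=0$ by Gronwall's inequality. Then $h$ extends to $|x|^{-1}*(W_*h)\in\dot H^1$. This function contains only harmonics of even degree at least $2$, and $\int|\nabla h|^2=4\pi\int W_*h^2$. By Lemma \ref{positive}, $h=0$. The implicit function theorem now gives a zero $\psi_0$ of $\mathcal F$ for all small $(a,\Omega)$, and $\psi_0\to\psi_*$ in $Z$ as $(a,\Omega)\to0$.

Let $\rho_0=\varrho(\psi_0)\mathbf 1_B$, let $U_0$ be its potential, and put $E_0=\psi_*(0)+U_0(0)$. Then \eqref{s} holds in $B$, and we use it to extend $\psi_0$ to $\R^3$. As $(a,\Omega)\to0$ we have $\rho_0\to\rho_*$ and $U_0\to U_*$ uniformly, and $E_0\to E_*$.

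Take $R=2(M_*/a^2)^{1/3}$. For small $c_*$ we have $R\ge4R_*$ and $M<2M_*$. For $2R_*\le|x|\le R$,
\[
\psi_0\le-\frac{M_*}{2R_*}+o(1)+2M_*^{2/3}\big(a^{2/3}+c_*^2\big)<0 ,
\]
where $o(1)\to0$ as $c_*\to0$. For $|x|\ge R$ we have $|\nabla U_0|\le4M/|x|^2<a^2|x|$. Hence $f_0=\varphi(s)\mathbf 1_{B_R}$ is a galaxy with density $\rho_0$.

To check that $\mathcal A>0$, apply Lemmas \ref{positive} and \ref{finite} to the given model, with $L$ omitted. This produces multipliers
\[
\Pi h=c_0(h)+c(h)\cdot x+\sum_{i\geq1}c_i(h)\lambda_i(s)
\]
that satisfy \eqref{gap}. For $f_0$ we use the same coefficients and the same functions $\lambda_i$, now with the new $s$. After integration in $v$, the left side of \eqref{gap} is an integral over $B$. It depends on the steady state only through the weights $W_{ij}(\psi_0(x))$, where $\lambda_0=1$ and
\[
W_{ij}(\psi)=4\pi\int_0^{\psi_+}\varphi'(s)\lambda_i(s)\lambda_j(s)\sqrt{2(\psi-s)}\,ds .
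\]
These functions are continuous in $\psi$. So the quadratic form changes by $o(1)\|\nabla h\|_{L^2}^2$, and $\mathcal A>0$ for small $c_*$.

Finally, let $\Omega\ne0$. The angular momentum is $\Omega\int|x^\perp|^2\rho_0\neq0$. Since $\rho_0$ is even, a center of spherical symmetry would have to be the origin. If $\rho_0$ were radial, then so would be $U_0$. Then $\psi_0$ would be nonconstant on small spheres by \eqref{s}. As $\varrho$ is strictly increasing on $(0,\infty)$, this contradicts $\rho_0=\varrho(\psi_0)$.
\end{proof}

\section{Uniform bounds for large solutions}

For data in $C_c^1$, the usual iteration \cite[Chapter 1]{R07} gives a unique local classical solution, which continues as long as its velocity support is bounded. The smooth linear force $a^2x$ does not affect that argument. In terms of $u=v-ax$, the characteristics satisfy
\begin{align}\label{char}
\dot x=ax+u,\qquad\dot u=-au-\nabla U_f .
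\end{align}

\begin{proposition}\label{uniform}
Under \eqref{data} the solution is global. There is $P_0=P_0(a,K)$ such that $|v-ax|\le P_0$ on $\operatorname{supp}f(t)$ for all $t\geq0$. In particular, $\rho_f$ and $\nabla U_f$ are bounded in terms of $a$ and $K$.
\end{proposition}

\begin{proof}
Constants in this proof depend only on $a$ and $K$. Let $\mathcal K=\frac12\iint|u|^2f$ and $\mathcal W=\frac12\int\rho_fU_f$. From \eqref{char} and $\int\rho_f\,x\cdot\nabla U_f=-\mathcal W$ we obtain
\[
(\mathcal K+\mathcal W)'=-a(2\mathcal K+\mathcal W)\le-a(\mathcal K+\mathcal W).
\]
The standard interpolation inequalities give $\|\rho_f\|_{L^{5/3}}\le C\mathcal K^{3/5}$ and $|\mathcal W|\le C\mathcal K^{1/2}$. Hence $\mathcal K$ and $\|\rho_f\|_{L^{5/3}}$ are bounded uniformly in time. We also use
\begin{align}\label{field}
\big\||x|^{-2}*\sigma\big\|_{L^\infty}\le C\|\sigma\|_{L^{5/3}}^{5/9}\|\sigma\|_{L^\infty}^{4/9}.
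\end{align}

Fix $T$ in the interval of existence. Let $P$ be $1$ plus the supremum of $|u|$ on the supports of $f(t)$, $0\le t\le T$. By \eqref{char} and \eqref{field}, $|\dot u|\le C_1P^{4/3}$ on these supports, with $C_1\ge1$. Put
\[
q=P^{1/2},\qquad\Delta=P^{-5/6}/(4C_1).
\]
On an interval $I=[t_0,t]\subset[0,T]$ of length at most $\Delta$, each $u$ changes by at most $q/4$. Fix a characteristic $(\tilde x,\tilde u)$ in the support. We claim that
\begin{align}\label{impulse}
\int_I|\nabla U_f(\tau,\tilde x(\tau))|\,d\tau\le\int_I\iint\frac{f(\tau,x,v)}{|x-\tilde x(\tau)|^2}\,dxdv\,d\tau\le C\Delta P^{2/3}.
\end{align}
We classify the characteristics by their values at time $t$.

Those with $|u(t)|\le q$ or $|u(t)-\tilde u(t)|\le q$ have a spatial density at most $Cq^3$ throughout $I$. By \eqref{field}, they contribute at most $C\Delta q^{4/3}=C\Delta P^{2/3}$.

For each remaining characteristic let $\epsilon=P^{-1/3}|u(t)|^{-2}$. On $I$ we have $\epsilon\le2P^{-1/3}|u(\tau)|^{-2}$. So the part of \eqref{impulse} where $|x-\tilde x|\le\epsilon$ is at most
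\[
C\Delta P^{-1/3}\int_{|u|\le P}|u|^{-2}du\le C\Delta P^{2/3}.
\]
For the other part, let $\hat w$ be the direction of $u(t)-\tilde u(t)$, and put
\[
z(\tau)=e^{a(t-\tau)}(x(\tau)-\tilde x(\tau))\cdot\hat w .
\]
Then $\dot z=e^{a(t-\tau)}(u-\tilde u)\cdot\hat w\ge q/2$ and $|x-\tilde x|\ge e^{-a}|z|$ on $I$. Consequently,
\[
\int_I\mathbf 1_{\{|x-\tilde x|>\epsilon\}}\,|x-\tilde x|^{-2}d\tau\le\frac C{\epsilon q}=CP^{-1/6}|u(t)|^2 .
\]
Integration against $f(t)$ gives at most $CP^{-1/6}\le C\Delta P^{2/3}$. This proves \eqref{impulse}.

Now divide $[0,t]$, starting from the right end, into intervals of length $\Delta$ and one shorter interval. By \eqref{char} and \eqref{impulse},
\[
|\tilde u(t)|\le K+C\Delta P^{2/3}\sum_{n\ge0}e^{-an\Delta}\le K+CP^{2/3}.
\]
Hence $P\le C$, independently of $T$. The solution is therefore global, and the remaining bounds follow from \eqref{interp}.
\end{proof}

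\section{Nonlinear stability for general perturbations}

\begin{proof}[Proof of Theorem \ref{main}]
We use a small bootstrap parameter $\eta\in(0,1)$, and we take $\delta_0$ much smaller than $\eta^2$. The constants $c,C$ depend on $f_0$, $a$ and $K$, but not on $\eta$, $\delta$ or $t$. The proof has five steps.

\medskip
Step 1. The moving frame.

Given a curve $X(t)$, put
\[
g(t,x,v)=f(t,x+X,v+\dot X),\qquad g_\ti=g\mathbf 1_{B_R}(x),\qquad g_\tou=g-g_\ti .
\]
Denote the densities and potentials of the two parts by $\rho_\ti,\rho_\tou$ and $U_\ti,U_\tou$. Let
\[
M_\ti=\iint g_\ti,\qquad\xi=\iint xg_\ti,\qquad p=\iint vg_\ti .
\]
These are $C^1$ functions of $(t,X,\dot X)$. We define $X$ by the ordinary differential equation
\begin{align}\label{frame}
\ddot X=a^2X+b,\qquad b=\frac{2a\,(a\xi+p)}{M_\ti},\qquad X(0)=\dot X(0)=0 .
\end{align}
Then
\begin{align}\label{g}
\partial_tg+v\cdot\nabla_xg+F\cdot\nabla_vg=0,\qquad F=a^2x-\nabla U_g-b .
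\end{align}
By Lemma \ref{constraints}(ii), $|\xi(0)|+|p(0)|+|b(0)|\le C\delta$. Let $[0,T)$ be the maximal interval on which $X$ exists and
\begin{align}\label{boot}
\mathcal N(t):=\iint\frac{|g-f_0|}{(1+|x|)^2}\,dxdv<\eta,\qquad|b(t)|<\eta .
\end{align}
On this interval $\|g_\ti-f_0\|_{L^1}\le C\eta$, so that $M_\ti\ge M/2$. The function $V=\dot X-aX$ solves $\dot V=-aV+b$, and thus $|V|\le1/a$. By Proposition \ref{uniform},
\begin{align}\label{pec}
|v-ax|\le P_2:=P_0+1/a\quad\text{on }\operatorname{supp}g,\qquad\|\rho_g\|_{L^\infty}+\|\nabla U_g\|_{L^\infty}\le C .
\end{align}
In particular, Sections 2 and 3 apply to $g_\ti$ with a fixed $P_1$. Steps 2--4 take place on $[0,T)$.

\medskip
Step 2. Escaping stars do not return.

By \eqref{pec} there is a fixed $R_2>R$ such that $x\cdot F\ge a^2|x|^2/2$ for $|x|\ge R_2$. For $|x|\le R_2$ we have $|\nabla U_g-\nabla U_0|\le C\eta^{1/3}$. Indeed, we apply \eqref{interp} to the part of $\rho_g-\rho_0$ in $B_{2R_2}$, and the remaining part contributes $O(\mathcal N)$. With \eqref{barrier} we conclude, for small $\eta$, that $x\cdot F\ge c|x|^2$ for all $|x|\ge R$. So along every characteristic of \eqref{g},
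\begin{align}\label{convex}
\frac{d^2}{dt^2}|x|^2=2|v|^2+2x\cdot F\ge2c|x|^2\qquad\text{whenever }|x|\ge R .
\end{align}
Thus $|x|^2$ has no interior maximum with $|x|\ge R$, and the times at which $|x|<R$ form an interval. Each characteristic enters $B_R$ at most once, and only if it starts outside. It also leaves $B_R$ at most once.

On an interval where $|x|\ge R$, \eqref{convex} gives $|x(t)|^2\ge R^2\cosh(\sqrt{2c}\,(t-t_0))$, where $t_0$ is the point of minimum. If $|x(0)|\ge R_3:=\max\{R,2P_2/a\}$, then \eqref{pec} gives $|x(t)|\ge|x(0)|e^{at/2}$. Hence every characteristic in the support satisfies
\begin{align}\label{single}
\sup_{t<T}\frac{\mathbf 1_{\{|x(t)|\ge R\}}}{|x(t)|^2}+\int_0^T\frac{\mathbf 1_{\{|x(t)|\ge R\}}}{|x(t)|^2}\,dt\le\frac C{(1+|x(0)|)^2}.
\end{align}

With $n=x/R$, the masses that have left and entered the ball up to time $t$ are
\[
\mu(t)=\int_0^t\!\int_{\partial B_R}\!\int(v\cdot n)_+\,g\,dv\,dS\,d\tau,\qquad
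\mu_-(t)=\int_0^t\!\int_{\partial B_R}\!\int(v\cdot n)_-\,g\,dv\,dS\,d\tau .
\]
Only characteristics with $R\le|x(0)|\le R_3$ can enter, so $\mu_-\le C\delta$. From $M_\ti(t)=M_\ti(0)-\mu+\mu_-$ we then get $\mu\le C\eta$. Put
\[
\zeta(t)=\delta+\mu(t)\le C\eta,\qquad d_3(t)=\int\frac{\rho_\tou(t,y)}{|y|^2}\,dy .
\]
The function $\zeta$ is nondecreasing. The characteristics that start in $B_R$ and reach its exterior by time $t$ carry a mass at most $\mu(t)$. Those that start outside satisfy $\iint_{|x|\ge R}f(0)(1+|x|)^{-2}\le\delta$. Integrating \eqref{single} over these two sets, we obtain
\begin{align}\label{outer}
d_3(t)+\int_0^td_3(\tau)\,d\tau\le C\zeta(t).
\end{align}

Let $J$ be a bounded function supported in $B_R$. By \eqref{interp} for $R\le|y|\le2R$, and directly for $|y|\ge2R$, we have
\[
\int\frac{|J(x)|}{|x-y|^2}\,dx\le\frac C{|y|^2}\,\|J\|_{L^1}^{1/3}\|J\|_{L^\infty}^{2/3}.
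\]
Therefore
\begin{align}\label{pairing}
\int|J|\,|\nabla U_\tou|\,dx\le C\|J\|_{L^1}^{1/3}\|J\|_{L^\infty}^{2/3}\,d_3 .
\end{align}

\medskip
Step 3. The frame and the constraints.

Integrate \eqref{g} over $B_R\times\R^3$ against $x$ and against $v$. The self-force $\int\rho_\ti\nabla U_\ti$ vanishes. By the choice of $b$ in \eqref{frame},
\[
\dot\xi=p+r_1,\qquad\dot p=a^2\xi-M_\ti b+r_2=-a^2\xi-2ap+r_2,
\]
where
\[
r_1=-\int_{\partial B_R}\!\int x\,(v\cdot n)\,g,\qquad
r_2=-\int_{\partial B_R}\!\int v\,(v\cdot n)\,g-\int\rho_\ti\nabla U_\tou .
\]
By \eqref{outer} and \eqref{pairing}, $\int_0^t(|r_1|+|r_2|)\le C\zeta(t)$. The homogeneous system has the double eigenvalue $-a$. So Duhamel's formula gives
\begin{align}\label{center}
\sup_{[0,t]}\big(|\xi|+|p|+|b|\big)+\int_0^t\big(|\xi|+|p|+|b|\big)\,d\tau\le C\zeta(t).
\end{align}

The mass and the Casimirs of $g_\ti$ change only through boundary fluxes. Since $|Q_\lambda(g)|\le C_\lambda g$, these fluxes are bounded by $C(\mu+\mu_-)$. The self-torque vanishes, and hence
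\begin{align}\label{angular}
\frac d{dt}\iint Lg_\ti=-\int_{\partial B_R}\!\int L\,(v\cdot n)\,g-\int\rho_\ti\,x^\perp\cdot(\nabla U_\tou+b)\,dx .
\end{align}
We estimate the right side by \eqref{outer}, \eqref{pairing} and \eqref{center}. The first moments are controlled by \eqref{center} and Lemma \ref{constraints}(ii). Since $e(g_\ti(0))\le C\delta$, we conclude that
\begin{align}\label{defect}
e(g_\ti(t))\le C\zeta(t).
\end{align}

\medskip
Step 4. The energy balance.

Let $j_\ti=\int vg_\ti\,dv$ and $J=j_\ti-\Omega x^\perp\rho_\ti$. By the continuity equation,
\[
\frac d{dt}\,\frac12\int\rho_\ti U_\ti\,dx=\int_{B_R}j_\ti\cdot\nabla U_\ti\,dx-\int_{\partial B_R}\!\int U_\ti\,(v\cdot n)\,g .
\]
The first term on the right cancels the work of $-\nabla U_\ti$ in the kinetic energy. Using also \eqref{angular} and \eqref{s}, we find
\begin{align}\label{balance}
\frac d{dt}H(g_\ti)=&-\int_{\partial B_R}\!\int(v\cdot n)\big[(-s+U_\ti-U_0)\,g+Q(g)\big]\\
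&-\int J\cdot\nabla U_\tou\,dx-b\cdot(p-\Omega\xi^\perp).\notag
\end{align}

By \eqref{barrier} there is $\beta>0$ such that $-s\ge-\psi_0\ge2\beta$ on $\partial B_R$. By \eqref{small}, $|U_\ti-U_0|\le C\eta^{2/3}\le\beta$. So the bracket in \eqref{balance} lies between $\beta g$ and $Cg$. The time integral of the first term is therefore at most $-\beta\mu+C\delta$.

By Lemma \ref{constraints}(ii), $J=\int(v-\Omega x^\perp)(g_\ti-f_0)\,dv$. Hence $\|J\|_{L^1}\le C\eta$ and $\|J\|_{L^\infty}\le C$. By \eqref{pairing} and \eqref{outer}, the time integral of the second term is at most $C\eta^{1/3}\zeta$. By \eqref{center}, that of the third term is at most $C\zeta^2$.

Finally, $H(g_\ti(0))-H(f_0)\le C\delta$ by \eqref{H} and \eqref{small}. Thus
\begin{align}\label{energy}
H(g_\ti(t))-H(f_0)+\beta\mu(t)\le C\delta+C\eta^{1/3}\zeta(t)+C\zeta(t)^2 .
\end{align}

\medskip
Step 5. Closing the bootstrap.

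We combine \eqref{energy} with Proposition \ref{coercive}, \eqref{defect} and $\zeta\le C\eta$. This gives
\[
c\,\big(d_1(g_\ti)+d_2(g_\ti)\big)+\beta\mu\le C\delta+C\eta^{1/3}(\delta+\mu).
\]
Fix $\eta$ so small that $C\eta^{1/3}\le\beta/2$ and all the earlier smallness conditions hold. Then
\[
d_1(g_\ti)+d_2(g_\ti)+\mu\le C\delta\qquad\text{on }[0,T).
\]
By \eqref{CK}, \eqref{outer} and \eqref{center},
\[
\mathcal N\le\|g_\ti-f_0\|_{L^1}+d_3\le C\sqrt\delta,\qquad|b|\le C\delta .
\]
For small $\delta_0$ these bounds are at most $\eta/2$, which improves \eqref{boot}. Since $b$ is bounded and $M_\ti\ge M/2$, the solution of \eqref{frame} continues as well. Hence $T=\infty$, and (i) and (ii) follow.

For (iii), recall that $\dot V=-aV+b$ and $V(0)=0$. Thus $|V|\le C\delta$. Put $y=\int_0^\infty e^{-a\tau}V(\tau)\,d\tau$. Then
\[
X(t)-e^{at}y=-\int_t^\infty e^{a(t-\tau)}V(\tau)\,d\tau,\qquad
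\dot X-ae^{at}y=V+a\,(X-e^{at}y),
\]
and both expressions are $O(\delta)$.
\end{proof}

\end{document}
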